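\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bF}{\mathbb F}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ba}{\mathbf a}\newcommand{\Bb}{\mathbf b}\newcommand{\Bm}{\mathbf m}
\newcommand{\Bn}{\mathbf n}\newcommand{\Bu}{\mathbf u}\newcommand{\Bx}{\mathbf x}
\newcommand{\By}{\mathbf y}\newcommand{\Bz}{\mathbf z}
\newcommand{\fX}{\mathfrak X}\newcommand{\fo}{\mathfrak o}\newcommand{\fO}{\mathfrak O}
\newcommand{\fp}{\mathfrak p}\newcommand{\fc}{\mathfrak c}
\newcommand{\HH}{\mathcal H}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}\newcommand{\ul}{\underline}\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\sqf}{sqf}\DeclareMathOperator{\bal}{bal}
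\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Power-saving asymptotics on stacky curves with three half points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fX$ be the projective line over a number field with three rational half points. We prove that the number of rational points on $\fX$ of anti-canonical height at most $B$ is $B\cP(\log B)+O(B^{1-\delta})$, where $\cP$ is a cubic polynomial whose leading coefficient we compute. Nasserden and Xiao had found the order of magnitude over $\bQ$. We also obtain an asymptotic formula with a power saving for the height attached to any line bundle of positive degree. Finally, we prove the anti-canonical case of the conjecture of Ellenberg, Satriano, and Zureick-Brown when the three half points are not individually rational.
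\end{abstract}

\maketitle

\section{Introduction}

The Batyrev--Manin conjecture \cite{BM} counts rational points of bounded height on Fano varieties, and Malle's conjecture \cite{Mal} counts number fields of bounded discriminant. Each predicts a main term of the shape $CB^a(\log B)^b$. Ellenberg, Satriano, and Zureick-Brown \cite{ESZB} accounted for the resemblance by constructing heights on algebraic stacks, which we call E-S-ZB heights, and proposing one conjecture that contains weak forms of both. Darda and Yasuda \cite{DY} later proposed an asymptotic version.

Stacky curves are a natural testing ground for these conjectures. Let $\fX$ be a stacky curve over a number field $k$ with coarse space $\bP^1$, whose geometric stacky points have multiplicities $m_1,\dots,m_r$. Its Euler characteristic is $\chi(\fX)=2-\sum(1-1/m_i)$. Write $N_\fX(B)$ for the number of non-stacky $k$-points of anti-canonical E-S-ZB height at most $B$. In this setting the prediction of \cite{ESZB} is as follows.

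\begin{conjecture}[Stacky Batyrev--Manin--Malle conjecture]\label{conj}
If $\chi(\fX)>0$, then $N_\fX(B)\ll_\ep B^{1+\ep}$ for every $\ep>0$.
\end{conjecture}

Curves with $r\le2$ are toric; see \cite{DY2} for split toric stacks. The first case that is not toric has three half points, that is, $m_1=m_2=m_3=2$. For $k=\bQ$ and half points at $0,-1,\infty$, Nasserden and Xiao \cite{NX} proved that
\begin{equation}\label{eq:NX}
B(\log B)^3\ll N_\fX(B)\ll B(\log B)^3 .
\end{equation}
They record that P.~Le Boudec found this independently, and they leave open the problem of an asymptotic formula. Our first theorem gives such a formula over every number field, with all lower order terms and a power saving.

\begin{theorem}\label{MT}
Let $k$ be a number field, and let $\fX$ be obtained from $\bP^1_k$ by placing half points at three distinct $k$-rational points. There are a polynomial $\cP$ of degree exactly $3$ and a number $\delta>0$ such that
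\[N_\fX(B)=B\,\cP(\log B)+O(B^{1-\delta}).\]
\end{theorem}

No thin set has to be removed. The leading coefficient of $\cP$ is given in Theorem \ref{thm:const}, and other heights are treated in Theorem \ref{thm:all}. When Galois permutes the half points we obtain less, but still enough for Conjecture \ref{conj}.

\begin{theorem}\label{MT2}
Let $\fX$ be obtained from $\bP^1_k$ by placing half points along any reduced divisor of degree $3$ defined over $k$. Then $B\ll N_\fX(B)\ll_\ep B^{1+\ep}$ for large $B$.
\end{theorem}

The equation behind Theorem \ref{MT} is
\begin{equation}\label{eq:main}
x_1y_1^2+x_2y_2^2+x_3y_3^2=0 .
\end{equation}
Le Boudec \cite{LB} found the order of magnitude of the counting function of the threefold that it defines in $\bP^2\times\bP^2$. Browning, Munshi, and Wang \cite{BMW} recently established Manin's conjecture for a resolution of the cubic fourfold that it defines in $\bP^5$. Our proof of Theorem \ref{MT2} adapts Le Boudec's upper bound. Theorem \ref{MT} needs a different tool, namely expansion in $\SL_2(\bZ/Q\bZ)$.

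We do not compute $\delta$, and we prove nothing about the other signatures of positive Euler characteristic.

\section{A closer look at the results and the method}

\subsection{Heights on the stacky curve}

Normalize the absolute values $|\cdot|_v$ of $k$ as moduli of Haar measure, and let $H([s:t])=\prod_v\max(|s|_v,|t|_v)$. For $P=[s:t]$ and $P'=[s':t']$ put
\[\delta_v(P,P')=\frac{|st'-s't|_v}{\max(|s|_v,|t|_v)\max(|s'|_v,|t'|_v)}.\]
At a prime $\fp$ we have $\delta_\fp(P,P')=\N\fp^{-m_\fp(P,P')}$, where $m_\fp$ is the intersection multiplicity. Let $P_1,P_2,P_3\in\bP^1(k)$ be the half points, and let $\sqf_i(P)$ be the product of $\N\fp$ over the primes for which $m_\fp(P,P_i)$ is odd. For $\beta>0$ and $\alpha_1,\alpha_2,\alpha_3\ge0$ set
\[\HH_{\alpha,\beta}(P)=H(P)^\beta\prod_{i=1}^3\sqf_i(P)^{\alpha_i}.\]
The E-S-ZB height of a line bundle of degree $\beta$ has this form with $\alpha_i\in\{0,1/2\}$; see \cite{ESZB}, and \cite[Section 4]{NX} for $k=\bQ$. The anti-canonical height $\HH$ is the case $\alpha_i=\beta=1/2$. In Theorem \ref{MT2} one replaces $\prod_i\sqf_i(P)$ by the product of $\N\fp$ over the primes at which $P$ meets the divisor with odd multiplicity.

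\subsection{Quantitative arithmetic}

\begin{theorem}\label{thm:all}
Let $\fX$ be as in Theorem \ref{MT}, and put
\[a=\max_{I\subseteq\{1,2,3\}}\frac{(\#I+1)/2}{\beta+\sum_{i\in I}\alpha_i}.\]
There are a non-zero polynomial $\cP_{\alpha,\beta}$ and $\delta>0$ such that the number of non-stacky $k$-points with $\HH_{\alpha,\beta}\le B$ is $B^a\cP_{\alpha,\beta}(\log B)+O(B^{a-\delta})$.
\end{theorem}

Let $dt_v$ be Lebesgue measure at a real place, twice Lebesgue measure at a complex place, and the measure giving the integers volume $1$ at a finite place. Give $\bP^1(k_v)$ the measure $d\mu_v=\max(1,|t|_v)^{-2}dt_v$, and put
\[\tau_v=\int\prod_i\delta_v(P,P_i)^{-1/2}\,d\mu_v\quad(v\mid\infty),\qquad
\tau_\fp=\int\prod_i\N\fp^{\lfloor m_\fp(P,P_i)/2\rfloor}\,d\mu_\fp .\]
One has $\tau_\fp=1+4/\N\fp$ when the $P_i$ are distinct modulo $\fp$. Let $\Delta_k$ be the absolute value of the discriminant of $k$, and $\varrho$ the residue of $\zeta_k$ at $1$.

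\begin{theorem}\label{thm:const}
For the anti-canonical height, the polynomial in Theorem \ref{thm:all} has degree $3$ and leading coefficient
\[\frac{\varrho^4}{12\sqrt{\Delta_kH(P_1)H(P_2)H(P_3)}}\prod_{v\mid\infty}\tau_v\prod_\fp\Big(1-\frac1{\N\fp}\Big)^4\tau_\fp .\]
\end{theorem}

These two theorems together give Theorem \ref{MT}. In the situation of \eqref{eq:NX} the leading coefficient is
\[\frac{\pi+2\log(1+\sqrt2)}{6}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big).\]

\subsection{Outline of the proof}

Rational points correspond to solutions of \eqref{eq:main} with square-free $x_i$, and the logarithmic sizes of the variables range over a cone with eight edges. We differentiate a smoothed counting function once along each edge. This kills every main term, so it suffices to find cancellation in sums whose weights have mean zero. The device plays the role of the hyperbola method of Blomer and Br\"udern \cite{BB}.

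If three suitable variables are fixed, the other three are parametrized by lattices of rank two. For most sizes of the variables this can be done so that a typical lattice has many points (Section \ref{sec:box}). The exception is the \emph{central box}, where all six variables have the same size. There a typical lattice has a bounded number of points, while the whole box contributes about $B$.

In Section \ref{sec:centre} we treat the central box as a congruence modulo $y_3^2$. Lifting a solution from $y_3$ to $y_3^2$ relates $(x_1,x_2)$ to $(y_1,y_2)$ by a M\"obius transformation modulo $y_3$. We prove a spectral gap for these transformations by the method of Bourgain and Gamburd \cite{BG}, using Varj\'u's product theorem \cite{Var}, which builds on \cite{Hel,BGS}. The use of expansion to count incidences of M\"obius transformations goes back to Bourgain \cite{Bou}. The main task is to show that our transformations do not concentrate on cosets of subgroups. We deduce this from their behaviour under multiplication by small primes. A similar symmetry is used for equidistribution in \cite{ELS}.

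\subsection*{Notation}

The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. They and all implied constants may depend on the curve and the height. Given parameters $K\ge2$ and $X\ge1$, we write $U\lesssim V$ if $U\ll_\ep K^CX^\ep V$ for all $\ep>0$. We often use the following remark, obtained by taking $D$ to be a small power of $Z\ge1$:
\begin{equation}\label{eq:opt}
\text{if $U\lesssim V(D^{-c}+D^CZ^{-c})$ for all $D\ge1$, then $U\lesssim VZ^{-c}$.}
\end{equation}

\section{Lattices, conics, and a crude upper bound}

\subsection{$S$-integers}

Let the divisor of half points be the spectrum of the cubic \'etale algebra $E$. Since $\PGL_2$ is sharply $3$-transitive, we may identify $\bP^1$ with the line $\Tr\Ba=0$ in $\bP(E)$, the half points being given by $\Nm\Ba=0$.

Fix a finite set of rational primes containing all primes up to the constant $p_0$ of Theorem \ref{thm:Var}. Let $S$ consist of the places above these primes and the infinite places. Let $\fo$ be the ring of $S$-integers and $\fO$ its integral closure in $E$. We take $S$ so large that our identification extends over $\fo$, that $\fO$ is \'etale over $\fo$, and that all ideals of $\fo$ and $\fO$ are principal. We fix an $\fo$-basis of $\fO$, the standard one if $E=k^3$.

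Put $k_S=\prod_{v\in S}k_v$, with the Haar measure for which $\fo$ has covolume $1$. The \emph{content} of a scalar or vector over $k_S$ is $|\Bb|=\prod_{v\in S}\max_i|b_i|_v$. Thus $|z|=\#(\fo/z)$ for non-zero $z\in\fo$. The \emph{size} $\|\cdot\|$ of a scalar, vector or matrix is the largest ordinary absolute value of an entry at a place of $S$. For real $Z>0$, let $\ul Z\in k_S^\times$ equal $Z^{1/[k:\bQ]}$ at the infinite places and $1$ at the others, so that $|\ul Z|=Z$.

We use the following standard facts without comment. The groups $k_S/\fo$ and $\{|z|=1\}/\fo^\times$ are compact. The region $\|z/\ul Z\|\le K$ contains $O(K^CZ)$ non-zero elements of $\fo$, and any translate of it contains $O(K^C(1+Z))$ elements. An element of $\fo$ has $O((\log 2Z)^C)$ associates of size at most $Z$. Divisors are counted up to units.

\subsection{Lattice sums}

A \emph{lattice} is a module $\Lambda=g\fo^2$ with $g\in\GL_2(k_S)$. Its covolume is $\Delta=|\det g|$, and its \emph{minimum} $\lambda$ is the least content of a non-zero vector. Minkowski's theorem gives $\lambda\ll\lambda':=\Delta/\lambda$. The lattice has a basis matrix
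\begin{equation}\label{eq:red}
g_0\diag(\ul\lambda,\ul{\lambda'}),\qquad g_0\text{ in a fixed compact subset of }\GL_2(k_S).
\end{equation}
To see this, extend a vector of least content to a basis and take an Iwasawa decomposition. Then adjust the diagonal entries by units and reduce the remaining entry modulo $\fo$.

A \emph{$K$-test function} is bounded by $1$, is $K$-Lipschitz for $\|\cdot\|$, and is supported on points of size at most $K$. A function on an $\fo$-module is \emph{$K$-periodic} if it is bounded by $1$ and periodic modulo a positive integer $M\le K$.

\begin{lemma}\label{lem:lat}
Let $\Lambda$ be a lattice with $\lambda\ge(KX)^{-C}$.
\begin{enumerate}
\item The number of primitive vectors of $\Lambda$ of size at most $K$ is $\lesssim1+\Delta^{-1}$.
\item Let $w$ be a $K$-test function on $k_S^2$ with $\int w=0$, and let $\psi$ be $K$-periodic on $\Lambda$. For $i=1,2$ let $L_i:\Lambda\to\fo$ be linear, and let $n_i\in\fo$ satisfy $0<|n_i|\le(KX)^C$. Then
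\[\sum_{\substack{\Bb\in\Lambda\text{ primitive}\\ (L_i(\Bb),n_i)=1}}\psi(\Bb)w(\Bb)\lesssim\lambda^{-1}+\Delta^{c-1}\lambda^{-c}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use \eqref{eq:red}. If $\lambda'\le K^C$, there are $\lesssim\Delta^{-1}$ vectors of size at most $K$ in all. Otherwise the primitive ones are unit multiples of the first basis vector.

(2) We first show that the sum of $w$ over a coset of any lattice is
\begin{equation}\label{eq:coset}
O\big(K^C(1+\lambda^{-1}+\Delta^{c-1}\lambda^{-c})\big).
\end{equation}
If $\lambda'\ge1$, this bounds the number of terms. If $\lambda'<1$, multiply the basis \eqref{eq:red} by a suitable power of the product of the rational primes below $S$, which is a unit. This gives a fundamental domain of diameter $O(\lambda'^c)$. Comparison with $\int w=0$ then bounds the sum by $O(K^C\lambda'^c/\Delta)$, as required.

Now detect primitivity and coprimality by M\"obius inversion. We obtain sums over the non-zero vectors of $\Lambda_0=\{\Bb\in g\Lambda:e_i\mid L_i(\Bb)\}$, where $e_i\mid n_i$ and $|g|\le K^C/\lambda$. Split each into cosets of $M\Lambda_0$. This lattice has minimum at least $|g|\lambda$ and covolume at least $|g|^2\Delta$. Summing \eqref{eq:coset} gives the result.
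\end{proof}

\subsection{Conics}

The next lemma is a form of a classical parametrization; compare \cite{HB}. Fix representatives $\epsilon$ for the finite group $\fo^\times/\fo^{\times2}$.

\begin{lemma}\label{lem:conic}
Let $F$ be a ternary quadratic form over $\fo$ with non-zero square-free determinant $n$. Its primitive zeros fall into $O_\ep(|n|^\ep)$ disjoint families. Each family consists of the vectors $\epsilon\Phi(\Bm)$, each obtained twice, where $\Bm\in\fo^2$ is primitive and $(L(\Bm),n')=1$. Here $L$ is a linear form, $n'\mid n$, and $\Phi$ is a triple of binary quadratic forms over $\fo$ whose coefficient matrix has determinant in $n\fo^\times$.
\end{lemma}

\begin{proof}
Let $\fp\mid n$. Diagonalizing $F$ over $\fo_\fp$ shows that the conic reduces to a pair of lines, and that a primitive zero does not reduce to their intersection. So it lies on exactly one of them, which must be rational. A choice of line for every $\fp\mid n$ defines a submodule $\Omega\subset\fo^3$ of index $|n|$ on which $F/n$ is integral and unimodular.

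If $F$ is isotropic, then $\Omega$ splits off a hyperbolic plane, since $\fo$ is principal and $2$ is a unit. In a suitable basis $F/n$ is therefore a unit times $z_1z_3-z_2^2$. The zeros that are primitive in $\Omega$ are $\epsilon(m_1^2,m_1m_2,m_2^2)$, with $\Bm$ primitive and unique up to sign. Such a zero is primitive in $\fo^3$ unless it reduces into the line $\fp\fo^3/\fp\Omega$ for some $\fp\mid n$. This excludes at most one point $[\Bm]$ modulo each such $\fp$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

A non-stacky rational point is represented by a primitive $\Ba\in\fO$ of trace zero, unique up to $\fo^\times$. Write $\Ba=\Bx\By^2$ with $\Bx$ square-free. At most one of the three conjugates of $\Ba$ vanishes modulo a given prime, so $\Nm\Bx$ is square-free. Put
\begin{equation}\label{eq:h}
h=(|\Nm\Bx|\,|\Ba|)^{1/2},\qquad\bal(\Ba)=|\Nm\Ba|/|\Ba|^3 .
\end{equation}
Then $h\asymp\HH$ and $\bal(\Ba)\ll1$.

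\begin{lemma}\label{lem:crude}
The number of non-stacky rational points with $h\le B$ and $\bal(\Ba)\le\eta$ is $O_\ep(\eta^{1/6}B^{1+\ep})$.
\end{lemma}

\begin{proof}
We follow the plan of \cite[Lemma 4]{LB}. We may choose $\Bx,\By$ so that they and their inverses have size $O(B^C)$. At the cost of a power of $\log B$, we may confine each to one translate of a fixed compact subset of $(E\otimes_kk_S)^\times$. Let $|\Nm\Bx|\asymp N_1$ and $|\Nm\By|\asymp N_2$ there. Then $N_1^4N_2^2\ll\eta B^6$, and there are $O(N_1B^\ep)$ values of $\Bx$ and $O(N_2B^\ep)$ values of $\By$.

Fix $\By$. Define a cross product on $\fO$ by $\Tr((\Bx\times\Bx')\Bx'')=\det(\Bx,\Bx',\Bx'')$. If $\Bx,\Bx'$ give distinct points, then $\Bx\times\Bx'=m\By^2$ with $0\ne m\in\fo$, because $\By^2$ is primitive. The identity $(\xi\Bx)\times(\xi\Bx')=\Nm(\xi)\xi^{-1}(\Bx\times\Bx')$ shows that $|\Nm(\Bx\times\Bx')|\ll N_1^2$. Hence $|m|\ll(N_1/N_2)^{2/3}$. Take a prime $\fp$ whose norm is a large constant multiple of $1+(N_1/N_2)^{2/3}$. The vectors $\Bx$ then reduce to distinct points of a line modulo $\fp$, so there are $O(1+(N_1/N_2)^{2/3})$ points for each $\By$.

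Now fix $\Bx$, and apply Lemma \ref{lem:conic} to $\Tr(\Bx\By^2)$. For three zeros in one family,
\[N_1\,|\det(\Bm,\Bm')\det(\Bm,\Bm'')\det(\Bm',\Bm'')|\asymp|\det(\By,\By',\By'')|\ll N_2 .\]
Modulo a suitable prime of norm $O(1+(N_2/N_1)^{1/3})$, no three distinct $[\Bm]$ can coincide. So there are $O(B^\ep(1+(N_2/N_1)^{1/3}))$ points for each $\Bx$.

The better of the two counts is $\ll B^{2\ep}(\min(N_1,N_2)+N_1^{2/3}N_2^{1/3})\ll\eta^{1/6}B^{1+2\ep}$.
\end{proof}

This proves the upper bound in Theorem \ref{MT2}. The lower bound follows from $\HH\ll H^2$, since $\gg B$ points of $\bP^1(k)$ have $H\le B^{1/2}$.

\section{Weighted sums over boxes}\label{sec:box}

From now on $E=k^3$. Let $\cV\subset k_S^6$ be defined by \eqref{eq:main}, and put $a_i=x_iy_i^2$. We define $h$ and $\bal$ on $\cV$ by \eqref{eq:h}. A \emph{solution} is a point of $\cV$ with coordinates in $\fo\setminus\{0\}$. It is \emph{coprime} if the $a_i$ are pairwise coprime, and \emph{reduced} if in addition the $x_i$ are square-free. The group $(\fo^\times)^4$ acts by $(x_i,y_i)\mapsto(\epsilon_0\epsilon_i^{-2}x_i,\epsilon_iy_i)$, and we call its orbits \emph{classes}. The non-stacky rational points are the classes of reduced solutions.

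\begin{lemma}\label{lem:all}
There are $O_\ep(B^{1+\ep})$ classes of solutions with $h\le B$.
\end{lemma}

\begin{proof}
Write $\Ba=g\Ba^*$, where $\Ba^*$ comes from a reduced solution $(\Bx^*,\By^*)$. Write $g=g_1g_2g_3^2$, with $g_1g_2$ square-free and $g_1=(g_1g_2,x_1^*x_2^*x_3^*)$. Let $e_i^2$ be the largest square dividing $x_i$. Then $h=h^*|j|$, where $j=g_1g_2^2g_3e_1e_2e_3$. The reduced class and $j$ determine the class up to $O(|j|^\ep)$ possibilities. Now sum Lemma \ref{lem:crude} over $j$.
\end{proof}

A \emph{box} is a choice of real numbers $1\le X_1,X_2,X_3\le X$. We put
\[Y_i=(X/X_i)^{1/2},\qquad B=(X_1X_2X_3X)^{1/2},\]
and call $x_i/\ul{X_i}$ and $y_i/\ul{Y_i}$ the \emph{normalized coordinates}. A \emph{$K$-weight} is a $K$-test function $W$ on $\cV$ in these coordinates, which vanishes unless their inverses also have size at most $K$.

For $I\subseteq\{1,2,3\}$ and $\tau>0$, let $g^I_\tau$ multiply $x_i$ by $\ul\tau$ for $i\in I$, and $y_i$ by $\ul\tau^{1/2}$ for $i\notin I$. This flow preserves $\cV$ and $[\Ba]$, and multiplies $h$ by $\tau^{(\#I+1)/2}$. We say that $W$ has \emph{mean zero along $I$} if
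\[\int_0^\infty W(g^I_\tau(\Bx,\By))\,\tau^{(\#I+1)/2}\frac{d\tau}\tau=0\qquad\text{for all }(\Bx,\By)\in\cV .\]
Put $\theta(\Bx)=1-\#\{i<j:-x_ix_j\in k^{\times2}\}$. For a $K$-weight $W$ and a $K$-periodic function $\psi$ on $\fo^6$, let
\[\Sigma=\sum_{(\Bx,\By)\text{ reduced}}\theta(\Bx)\psi(\Bx,\By)W(\Bx,\By).\]
Lemma \ref{lem:all} gives the trivial bound $\Sigma\lesssim B$. So in proving the estimates below we may assume $K\le X^c$.

\begin{proposition}\label{prop:box}
If $W$ has mean zero along every $I$, then $\Sigma\lesssim BX^{-c}$.
\end{proposition}

For the central box we prove a stronger statement in Section \ref{sec:centre}.

\begin{proposition}\label{prop:centre}
If $X_1=X_2=X_3=X^{1/3}$ and $W$ has mean zero along $\{1,2,3\}$, then $\Sigma\lesssim BX^{-c}$.
\end{proposition}

\subsection{Fibrations by lattices}

\begin{lemma}\label{lem:fib}
Let $X_1\le X_2\le X_3$, and let $W$ have mean zero along every $I$.
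\begin{enumerate}
\item We have $\Sigma\lesssim B\min(X_3/X_1,Y_2)^{-c}$.
\item If $Y_2=Y_3=1$, then $\Sigma\lesssim BY_1^{-c}$.
\item If $X_1=X_3$ and $X_1\ge Y_1$, then $\Sigma\lesssim B(X_1/Y_1)^{-c}$.
\item If $X_1=X_3$ and $X_1\le Y_1$, then $\Sigma\lesssim B(Y_1/X_1)^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with three remarks.

\emph{Square-free conditions.} In (1)--(3) it suffices to bound the analogous sum over coprime solutions. Indeed, detect square-freeness by $\sum_{e^2\mid x_1x_2x_3}\mu(e)$. A coprime solution occurring with $|e|>D$ has the same $\Ba$ as a reduced solution with $h\lesssim B/D$, and each reduced class arises $\lesssim1$ times. These terms therefore contribute $\lesssim B/D$. The conditions with $|e|\le D$ can be absorbed into $\psi$, and \eqref{eq:opt} applies.

\emph{Mean values.} Suppose $3\in I$. Fix the three variables that $g^I_\tau$ does not move, and solve for $x_3$. The flow multiplies Haar measure on the two remaining variables by $\tau^{(\#I+1)/2}$. Thus $W$ becomes a $K^C$-test function of their normalized coordinates, with integral zero.

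\emph{Short vectors.} Suppose that our sum splits into $\lesssim B/V$ sums as in Lemma \ref{lem:lat}(2), with $\Delta^{-1}\lesssim V$. Let $1\le\Theta\le V^{1/4}$ and $\lambda_0=K^{-C_1}\Theta/V$, where $C_1$ is a large constant. The lattices with $\lambda\ge\lambda_0$ contribute $\lesssim B\Theta^{-c}$. Suppose further that every non-zero vector of content less than $\lambda_0$ produces a solution with the same three fixed variables and with $h\lesssim\lambda_0^2B$. Its class determines those variables up to units, and hence determines the lattice up to $\lesssim1$ choices. By Lemmas \ref{lem:all} and \ref{lem:lat}(1), these lattices contribute $\lesssim V\lambda_0^2B\le BV^{-1/2}$. The whole sum is then $\lesssim B\Theta^{-c}$.

\smallskip
(1) The bound is trivial if $X_3\le K^C$. Otherwise $x_3$ is not a unit, so $\theta$ is the indicator of $-x_1x_2\notin k^{\times2}$. Fix pairwise coprime $x_1,x_2,y_3$ with this property, and a root $\nu$ of $x_1+x_2\nu^2\equiv0\pmod{y_3^2}$. The corresponding coprime solutions are the primitive vectors of the lattice $y_2\equiv\nu y_1\pmod{y_3^2}$ with $(y_1,x_2y_3)=(y_2,x_1)=1$. We take
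\[I=\{3\},\qquad V=Y_1Y_2/Y_3^2\ge(X_3/X_1)^{1/2},\qquad\Theta=\min(V^{1/4},Y_2).\]
There are $\lesssim X_1X_2Y_3=B/V$ lattices. A non-zero lattice vector with a zero coordinate has normalized content at least $|y_3|^2/Y_1\ge\lambda_0$. Also $x_3\ne0$, since $-x_1x_2$ is not a square. So a short vector gives a solution. It has $|x_3|\lesssim\lambda_0^2X_3$ and $|\Ba|\lesssim\lambda_0^2X$, as required.

(2) Here $\theta=1$. Fix pairwise coprime $x_1,y_2,y_3$ in $\lesssim X_1$ ways, and take $I=\{2,3\}$. We sum over primitive $(y_1,x_2)\in\fo^2$ with $(y_1,y_2)=(x_2,x_1)=1$. The integrality of $x_3$ and the value of $\psi$ are $K^C$-periodic. The normalized lattice has $\Delta=(XY_1)^{-1}$ and $\lambda\ge X^{-1}$, so each sum is $\lesssim XY_1^{1-c}$. This suffices because $B=X_1Y_1X$.

(3) Again $\theta=1$. Fix pairwise coprime $y_1,y_2,y_3$. The coprime solutions are the primitive vectors $(x_1,x_2)$ of the lattice $y_3^2\mid x_1y_1^2+x_2y_2^2$ with $(x_1,y_2y_3)=(x_2,y_1)=1$. Take $I=\{1,2,3\}$, $V=(X_1/Y_1)^2$ and $\Theta=V^{1/4}$. There are $\lesssim Y_1^3=B/V$ lattices. If a non-zero vector has $x_1x_2x_3=0$, then $x_1$ or $x_2$ is a non-zero multiple of some $y_j^2$. Its normalized content is then at least $K^{-C}Y_1^2/X_1\ge\lambda_0$. So a short vector gives a solution, with $|x_i|\lesssim\lambda_0X_1$ and $|\Ba|\lesssim\lambda_0X$.

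(4) Fix $\Bx$ with $x_1x_2x_3$ square-free. A solution is then reduced exactly when $\By$ is primitive. Fix a family $\By=\epsilon\Phi(\Bm)$ from Lemma \ref{lem:conic}, and fix $\epsilon$. Write $x_i/\ul{X_1}=\xi_i\zeta_i^2$, with $\xi_i$ in a fixed set of representatives for the finite group $k_S^\times/k_S^{\times2}$. Two parametrizations of a conic differ by a scalar and a linear substitution. Hence
\[\big(\zeta_i\Phi_i(\Bm)/\ul{Y_1}\big)_i=\Phi_0(g\Bm),\]
where $g\in\GL_2(k_S)$ and $\Phi_0$ belongs to a fixed finite set of parametrizations. Taking determinants gives $|\det g|=K^{O(1)}X_1/Y_1$.

As a function of $g\Bm$, the weight is a $K^C$-test function. Its integral is zero, because $g^\emptyset_\tau$ multiplies $g\Bm$ by $\ul\tau^{1/4}$. Take $V=Y_1/X_1$ and $\Theta=V^{1/4}$. There are $\lesssim X_1^3=B/V$ lattices $g\fo^2$. A short vector gives a zero $\By=\Phi(\Bm)$ with $1\le|\By|\le K^C\lambda_0^2Y_1$, so $h\lesssim\lambda_0^2B$. If some $y_i$ vanished, two of the $x_j$ would be units. Then $X_1\le K^C$, and the upper bound for $|\By|$ would be less than $1$. So this zero is a solution.
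\end{proof}

\subsection{Proof of Proposition \ref{prop:box}}

We assume Proposition \ref{prop:centre}, and order the $X_i$ as in Lemma \ref{lem:fib}. If each $X_i$ is changed by a factor of at most $Z^2$, then a $K$-weight becomes a $(KZ)^C$-weight. Moreover, the bounds $\Sigma\lesssim BZ^{-c}$ and $\Sigma\lesssim BZ^CX^{-c}$ together imply $\Sigma\lesssim BX^{-c}$.

We use this three times. For boxes with $X_1=X_3$, take $Z=\max(X_1/Y_1,Y_1/X_1)$, apply (3) or (4), and compare with the central box. For boxes with $Y_2=Y_3=1$, take $Z=Y_1$, apply (2), and compare with the box in which every $X_i=X$. For a general box, take $Z=\min(X_3/X_1,Y_2)$, apply (1), and compare with a box of one of the two kinds just treated. \qed

\section{On the central box and expansion in $\SL_2$}\label{sec:centre}

In this section $\Bx=(x_1,x_2)$ and $\By=(y_1,y_2)$. We reduce Proposition \ref{prop:centre} to the following statement, in which $\lesssim$ is taken with $X=Q^3$.

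\begin{proposition}\label{prop:cong}
Let $q\in\fo$ be such that $Q=|q|$ is square-free. Let $\psi$ be $K$-periodic on $\fo^4$, and let $w$ be a $K$-test function on $k_S^4$ with $\int w(\Bx,\By)\,d\Bx=0$ for every $\By$. Then
\[\sum_{\substack{q^2\mid x_1y_1^2+x_2y_2^2\\ (x_1y_1,\,x_2y_2)=1}}\psi(\Bx,\By)\,w(\Bx/\ul Q,\By/\ul Q)\lesssim Q^{2-c}.\]
\end{proposition}

\begin{proof}[Deduction of Proposition \ref{prop:centre}]
Put $R=X^{1/3}$, so that $B=R^3$. We have $\theta=1$, and as before we may sum over coprime solutions. By Lemma \ref{lem:lat}(1), each $(y_1,y_2,y_3)$ belongs to $\lesssim1$ of them.

Let $M$ be the period of $\psi$, and let $Q$ be the product of the primes $p\nmid M$ that divide $|y_3|$ exactly once. Then $y_3=qr$ with $|q|=Q$ and $(q,Mr)=1$. The integer $|r|$ is a divisor of $M$ times a square-full number. So there are $\lesssim RD^{-1/2}$ values of $y_3$ with $|r|>D$, and they contribute $\lesssim BD^{-1/2}$.

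For each remaining $y_3$, the condition $r^2\mid x_1y_1^2+x_2y_2^2$ and the value of $\psi$ depend only on $(\Bx,\By)$ modulo $Mr^2$. Proposition \ref{prop:cong} bounds its contribution by $\lesssim D^CR^{2-c}$. Now apply \eqref{eq:opt}.
\end{proof}

\subsection{A spectral gap criterion}

Let $G=\SL_2(\bZ/Q\bZ)$, and write $\tilde\nu(g)=\nu(g^{-1})$. We quote Proposition 14 and Lemma 15 of \cite{Var}, in the numbering of the arXiv version. The hypotheses on the group are verified there for these $G$.

\begin{theorem}[Varj\'u]\label{thm:Var}
There is a constant $p_0\ge5$ such that the following hold when $Q$ is square-free and has no prime factor up to $p_0$.
\begin{enumerate}
\item For each $\kappa>0$ there is $\delta>0$ with this property. If $A\subset G$ is symmetric, $\#A<(\#G)^{1-\kappa}$, and $\#(A\cap g\Gamma)<[G:\Gamma]^{-\kappa}(\#G)^\delta\#A$ for every coset of every proper subgroup $\Gamma$, then $\#(AAA)\gg(\#A)^{1+\delta}$.
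\item If $\nu$ is a probability measure on $G$, $Z>2$, and $\|\nu*\nu\|_2>\|\nu\|_2/Z$, then there is a non-empty symmetric set $A$ with $\#A\ll Z^C\|\nu\|_2^{-2}$ and $\#(AAA)\ll Z^C\#A$, on which $\tilde\nu*\nu\gg Z^{-C}/\#A$.
\end{enumerate}
\end{theorem}

Our moduli $Q=|q|$ have no prime factor up to $p_0$, by the choice of $S$. The next lemma is the usual consequence, as in \cite{BG}.

\begin{lemma}\label{lem:gap}
For each $\kappa>0$ there are $\eta,c>0$ such that the following holds for large $Q$. Let $\mu$ be a probability measure on $G$ with $\mu(g\Gamma)\le Q^\eta[G:\Gamma]^{-\kappa}$ for all cosets of all subgroups. Then $\pi(\mu)$ has operator norm at most $Q^{-c}$ in every irreducible unitary representation $\pi$ of dimension at least $Q^\kappa$.
\end{lemma}

\begin{proof}
Put $\nu_0=\tilde\mu*\mu$ and $\nu_{j+1}=\nu_j*\nu_j$. These measures are symmetric and inherit the bound on cosets. Let $\kappa'=\kappa/12$, and suppose that $\|\nu_j\|_2>(\#G)^{-1/2+\kappa'}$ and $\|\nu_{j+1}\|_2>Q^{-\eta}\|\nu_j\|_2$. Theorem \ref{thm:Var}(2) gives a set $A$ with
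\[\#A\ll Q^{C\eta}(\#G)^{1-2\kappa'},\qquad\#(A\cap g\Gamma)\ll Q^{C\eta}[G:\Gamma]^{-\kappa}\#A,\]
and $\#(AAA)\ll Q^{C\eta}\#A$. Taking $\Gamma$ trivial gives $\#A\gg Q^{-C\eta}(\#G)^\kappa$. For small $\eta$ this contradicts Theorem \ref{thm:Var}(1) with $\kappa'$.

Hence $\|\nu_j\|_2\le(\#G)^{-1/2+\kappa'}$ for some $j\le3/\eta$. By Plancherel's formula,
\[\dim\pi\cdot\|\pi(\mu)\|_{\rm op}^{2^{j+2}}\le\#G\,\|\nu_j\|_2^2\le Q^{\kappa/2}.\qedhere\]
\end{proof}

\subsection{A family of M\"obius transformations}

We have $\fo/q=\bZ/Q\bZ$. For $t\in(\bZ/Q\bZ)^\times$ define the lattices
\[\Lambda_t=\{\By:y_2\equiv ty_1\ (\mathrm{mod}\ q)\},\qquad\Lambda_t'=\{\Bx:x_1\equiv-t^2x_2\ (\mathrm{mod}\ q)\}.\]
Lift $t$ to $\bZ$, and put $y'=(y_2-ty_1)/q$ and $x'=(x_1+t^2x_2)/q$. Then $(y_1,y')$ and $(x_2,x')$ are coordinates on the two lattices. The pairing
\[\langle\Bx,\By\rangle_t=x'y_1+2tx_2y'=\frac{x_1y_1-t^2x_2y_1+2tx_2y_2}{q}\pmod q\]
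is perfect and does not depend on the lift. Expanding gives
\begin{equation}\label{eq:lift}
x_1y_1^2+x_2y_2^2\equiv qy_1\langle\Bx,\By\rangle_t\pmod{q^2}.
\end{equation}

Let $\cT$ be any set of $t$ for which we are given basis matrices $U_t,U_t'$ of $\Lambda_t,\Lambda_t'$ such that
\begin{equation}\label{eq:bases}
\det U_t=\det U_t'=q,\qquad\big\|(U_t/\ul Q^{1/2})^{\pm1}\big\|,\ \big\|(U'_t/\ul Q^{1/2})^{\pm1}\big\|\le K .
\end{equation}
The pairing defines $A_t\in\PGL_2(\bZ/Q\bZ)$ such that, for primitive $\Bm,\Bn\in\fo^2$,
\[\langle U_t'\Bn,U_t\Bm\rangle_t=0\iff[\Bn]=A_t[\Bm]\ \text{ in }\bP^1(\bZ/Q\bZ).\]

Let $\cL$ be the set of rational primes $\ell\le L$ that are unramified in $k$, do not lie below $S$, and do not divide $Q$. Suppose that $t_i=\ell_it$ and $t_j=\ell_jt$ lie in $\cT$, with $\ell_i,\ell_j\in\cL$. Then
\[\gamma_{ij}=U_{t_j}^{-1}\diag(\ell_i,\ell_j)U_{t_i},\qquad\gamma'_{ij}=(U'_{t_j})^{-1}\diag(\ell_j^2,\ell_i^2)U'_{t_i}\]
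have entries in $\fo$ and size $O(K^2L^2)$. Choosing lifts with $\ell_it_j\equiv\ell_jt_i\pmod{Q^2}$, we see that the two diagonal matrices multiply the pairing by $\ell_i\ell_j^2$. Therefore
\begin{equation}\label{eq:equiv}
A_{t_j}\gamma_{ij}=\gamma'_{ij}A_{t_i}\quad\text{in }\PGL_2(\bZ/Q\bZ).
\end{equation}

\begin{lemma}\label{lem:point}
Let $d\mid Q$ and $A\in\PGL_2(\bZ/d\bZ)$. Then $A_t\equiv A\pmod d$ for $\lesssim Qd^{-c}$ elements $t\in\cT$.
\end{lemma}

\begin{proof}
Split these $t$ into $O(K^C)$ sets $\cT_0$, on each of which $U_t/\ul Q^{1/2}$ varies by at most $1/(10K)$. Suppose that $\ell_1t,\ell_2t\in\cT_0$ for distinct $\ell_1,\ell_2\in\cL$. By \eqref{eq:equiv}, $\gamma_{12}$ and $\gamma'_{12}$ are conjugate in $\PGL_2(\bZ/d\bZ)$. Comparing $\tr^2/\det$, we find that
\[z=\ell_1\ell_2(\tr\gamma_{12})^2-(\tr\gamma'_{12})^2\]
lies in an ideal of norm $d$.

At an infinite place the diagonal entries of $U_{t_1}U_{t_2}^{-1}$ have positive real part, so $\tr\gamma_{12}\ne0$. Since $\ell_1\ell_2$ is not a square in $k$, it follows that $z\ne0$. Thus $d\le|z|\le(KL)^C$.

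So for $L=d^c/K$, with $c$ small, the sets $\ell^{-1}\cT_0$ with $\ell\in\cL$ are disjoint. This gives $\#\cT_0\cdot\#\cL\le Q$, and hence $\#\cT_0\lesssim Q/L$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $d\mid Q$, and let $\xi_p,\xi_p'\in\bP^1(\bF_{p^2})$ for each $p\mid d$. The set $\cT_0$ of $t\in\cT$ with $A_t\xi_p=\xi_p'$ for all $p\mid d$ has $\lesssim Qd^{-c}$ elements.
\end{lemma}

\begin{proof}
Take $L=d^{c_0}$ with $c_0$ small. We may assume that $Q$ is large and $L\ge\max(K,Q^\ep)$, since otherwise the bound is trivial. Put $\sigma=\#\cT_0/Q$. By H\"older's inequality, there are at least $\sigma^3Q(\#\cL)^3$ quadruples $(t,\ell_1,\ell_2,\ell_3)$ with every $t_i=\ell_it$ in $\cT_0$. Let $d_{ij}$ be the product of the $p\mid d$ for which $\gamma_{ij}\xi_p=\xi_p$. Call a quadruple \emph{bad} if $\ell_i=\ell_j$ or $d_{ij}>d^{1/4}$ for some $i<j$.

We claim that there are $\lesssim Q(\#\cL)^2$ bad quadruples. This is clear when $\ell_i=\ell_j$. So fix $i<j$ and a value $d'>d^{1/4}$ of $d_{ij}$, and suppose $\ell_i\ne\ell_j$. To a matrix $\gamma$ attach the quadratic form $F_\gamma(\Bm)=\det(\Bm,\gamma\Bm)$. Let $F$ be the form attached to one of the matrices $\gamma_{ij}$ that occur. It is non-zero, because that matrix has non-square determinant.

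For every $\gamma_{ij}$ that occurs, the forms $F$ and $F_{\gamma_{ij}}$ share the root $\xi_p$ for each $p\mid d'$. Their resultant therefore lies in an ideal of norm $d'$. It has content at most $L^C<d'$, so it vanishes. On the other hand,
\[qF_{\gamma_{ij}}(\Bm)\equiv\ell_j\,(U_{t_j}\Bm)_1\,(U_{t_i}\Bm)_2\pmod{\ell_i}.\]
Let $\Bb$ and $\Bb'$ be obtained from the first row of $U_{t_j}$ and the second row of $U_{t_i}$ by $(z,z')\mapsto(-z',z)$. The vanishing of the resultant gives $\ell_i\mid F(\Bb)F(\Bb')$.

The rows of $U_t$ are primitive, since both coordinates map $\Lambda_t$ onto $\fo$. They have content at least $K^{-C}Q^{1/2}$, whereas a root of $F$ in $\bP^1(k)$ has height at most $L^C$. So $F(\Bb)$ and $F(\Bb')$ are non-zero. Thus $\ell_i$ is one of $O(\log Q)$ primes determined by $t_j$, or one of $O(\log Q)$ primes determined by $t_i$. The claim follows.

Now take a quadruple that is not bad. There is $d''\mid d$ with $d''\ge d^{1/4}$ such that the points $\xi_p,\gamma_{21}\xi_p,\gamma_{31}\xi_p$ are distinct for each $p\mid d''$. By \eqref{eq:equiv}, $A_{t_1}$ sends them to $\xi_p',\gamma_{21}'\xi_p',\gamma'_{31}\xi_p'$. So $A_{t_1}$ modulo $d''$ is determined by four matrices, for which there are $O(L^C)$ choices. By Lemma \ref{lem:point} there are $\lesssim L^CQd^{-c}$ values of $t_1$, with $c$ and $C$ independent of $c_0$.

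Altogether $\sigma^3\lesssim L^{-1}+L^Cd^{-c}$, which suffices when $c_0$ is small.
\end{proof}

The space of functions on $\bP^1(\bZ/Q\bZ)$ is the orthogonal sum of the representations $\St_d=\bigotimes_{p\mid d}\St_p$ for $d\mid Q$, where $\St_p$ consists of the functions of mean zero on $\bP^1(\bF_p)$. Each $\St_d$ has dimension $d$ and is irreducible under $G$.

\begin{lemma}\label{lem:St}
Fix $\kappa>0$. If $d\mid Q$ and $d\ge Q^\kappa$, then $\|\sum_{t\in\cT}\St_d(A_t)\|_{\rm op}\lesssim Q^{1-c}$.
\end{lemma}

\begin{proof}
At the cost of a factor $Q^\ep$, we may assume that $\det A_t$ is constant modulo squares. Fix $t_0\in\cT$, lift each $A_{t_0}^{-1}A_t$ to $G$, and let $\mu$ be the image of the uniform measure on $\cT$.

Given a subgroup $\Gamma$ of $G$, let $d_1$ be the product of the $p\mid Q$ for which $\Gamma$ does not map onto $\SL_2(\bF_p)$. For any other $p\mid Q$ the group $\Gamma$ contains the factor $\SL_2(\bF_p)$. Otherwise Goursat's lemma would make $\PSL_2(\bF_p)$ a section of $\SL_2(\bF_{p'})$ for some $p'\ne p$, and Dickson's classification of subgroups rules this out for $p\ge7$. Hence $[G:\Gamma]\le d_1^3$.

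The same classification shows that, for $p\mid d_1$, the group $\Gamma$ has an orbit of at most $60$ points in $\bP^1(\bF_{p^2})$. Lemma \ref{lem:borel} now gives
\[\mu(g\Gamma)\lesssim\frac Q{\#\cT}\,[G:\Gamma]^{-c}.\]
We may assume that $\kappa\le c$. If $K$ or $Q/\#\cT$ exceeds a small fixed power of $Q$, the assertion is trivial. Otherwise Lemma \ref{lem:gap} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cong}}

We may assume that $Q$ is large and that $q/\ul Q$ lies in a fixed compact subset of $k_S^\times$. We make four reductions. Each has an error $\lesssim Q^2D^{-c}$ and leaves $O((KD)^C)$ simpler sums, with $K$ replaced by $(KD)^C$. By \eqref{eq:opt}, it suffices at each stage to treat the simpler sums.

\smallskip
\emph{Step 1.} Under the congruence, the condition $(x_1y_1,x_2y_2)=1$ says that $\Bx$ and $\By$ are primitive, that their entries are prime to $q$, and that $(x_1,y_2)=(x_2,y_1)=1$. We remove the last two conditions by M\"obius inversion.

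Suppose that $e\mid(x_1,y_2)$ with $|e|\asymp Z$, where $e/\ul Z$ lies in a fixed compact set. Then $(x_1/e,ex_2,y_1,y_2/e)$ satisfies the same congruence, and determines $e$ up to $\lesssim1$ choices. Its two pairs of coordinates lie in boxes of volume $\lesssim Q^2$ and $\lesssim Q^2/Z$.

In a box of volume $V\lesssim Q^2$, the congruence $z_1z_2'\equiv z_1'z_2\pmod{q^2}$ has $\lesssim V$ solutions with non-zero entries, by the divisor bound. Squaring is $O(Q^\ep)$-to-one on $(\fo/q^2)^\times$. By Cauchy's inequality there are therefore $\lesssim Q^2Z^{-1/2}$ such quadruples. So the terms with $|e|>D$ are acceptable, and likewise for $(x_2,y_1)$. The other terms are absorbed into $\psi$.

\smallskip
\emph{Step 2.} Sort the terms by $t\equiv y_2/y_1\pmod q$. By \eqref{eq:lift}, we are summing over $t$ and over primitive vectors $\Bx\in\Lambda'_t$, $\By\in\Lambda_t$ with $\langle\Bx,\By\rangle_t=0$ and $(y_1,q)=1$. These conditions force the other three entries to be prime to $q$.

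Remove the condition $(y_1,q)=1$ by M\"obius inversion. For given $t$ and $e\mid q$, Lemma \ref{lem:lat}(1) gives $\lesssim Q/|e|$ vectors $\By$ with $e\mid y_1$, and then $\lesssim1$ vectors $\Bx$. So the terms with $|e|>D$ are acceptable, and the others are absorbed into $\psi$. We also see that each $t$ contributes $\lesssim Q$ terms.

\smallskip
\emph{Step 3.} Discard those $t$ for which $\Lambda_t$ or $\Lambda_t'$ has minimum less than $Z=Q^{1/2}/D$. For each $e\mid q$ there are $O(Z^2/|e|^2)$ non-zero $\By$ with $\|\By/\ul Z\|\ll1$ and $(y_1,y_2,q)=e$. Each lies in at most $|e|$ of the lattices $\Lambda_t$. The same holds for $\Lambda_t'$, up to a factor $Q^\ep$. So we discard $\lesssim Q/D^2$ values of $t$. By \eqref{eq:red}, the remaining $t$ have bases satisfying \eqref{eq:bases} with a larger $K$. Our sum is now
\[\sum_{t\in\cT}\ \sum_{\substack{\Bm,\Bn\text{ primitive}\\ [\Bn]=A_t[\Bm]}}\psi(U'_t\Bn,U_t\Bm)\,w(U_t'\Bn/\ul Q,U_t\Bm/\ul Q).\]

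\smallskip
\emph{Step 4.} Partition $\cT$ so that on each part $U_t$ and $U_t'$ are constant modulo the period $M$ of $\psi$, while $U_t/\ul Q^{1/2}$ and $U_t'/\ul Q^{1/2}$ vary by at most $1/D$. Partition the vectors $\Bm$ in the same way, according to $\Bm$ modulo $M$ and $\Bm/\ul Q^{1/2}$. Inside $\psi$ and $w$, replace $U_t,U_t',\Bm$ by representatives of their parts. The error is $\lesssim Q^2/D$. We are left with sums
\begin{equation}\label{eq:bil}
\sum_{t\in\cT}\ \sum_{\xi\in\bP^1(\bZ/Q\bZ)}F_1(\xi)F_2(A_t\xi),\qquad F_2(\xi)=\sum_{\substack{\Bn\text{ primitive}\\ [\Bn]=\xi}}\psi_0(\Bn)\,w_0(\Bn/\ul Q^{1/2}).
\end{equation}
Here $F_1(\xi)$ counts the primitive $\Bm$ in one part with $[\Bm]=\xi$. The function $\psi_0$ is $K$-periodic, and $w_0$ is a $K$-test function with integral zero.

\smallskip
By Lemma \ref{lem:lat}(1) we have $F_1,F_2\lesssim1$, so both have $\ell^2$-norm $\lesssim Q^{1/2}$. By Lemma \ref{lem:lat}(2), the sum of $F_2$ over a fibre of $\bP^1(\bZ/Q\bZ)\to\bP^1(\bZ/d\bZ)$ is $\lesssim d^CQ^{1-c}$. Hence the component of $F_2$ in $\St_d$ has norm $\lesssim d^CQ^{1/2-c}$.

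For small fixed $\kappa$, the components with $d<Q^\kappa$ therefore contribute $\lesssim Q^{2-c}$ to \eqref{eq:bil}. By Lemma \ref{lem:St}, so do the others. This proves Proposition \ref{prop:cong}, and with it Propositions \ref{prop:centre} and \ref{prop:box}. \qed

\section{Quantitative arithmetic of the curve with three half points}

\subsection{Differentiating the counting function}

To a reduced solution, or to the point $P$ that it represents, attach
\[\Bu(P)=(\log|\Ba|,\log|x_1|,\log|x_2|,\log|x_3|).\]
This lies in the cone $\cC=\{0\le u_1,u_2,u_3\le u_0\}$. The cone is spanned by the eight vectors $\rho_I=(1,\mathbf 1_I)$, and $g^I_\tau$ translates $\Bu$ by $\rho_I\log\tau$. Put
\[\cD=\prod_I\partial_{\rho_I},\qquad z_I=\Bz\cdot\rho_I\quad(\Bz\in\mathbb C^4).\]

Call a function $\Xi$ of $t=a_2/a_1\in k_S$ \emph{$A$-admissible}, where $A\ge1$, if it is bounded by $A$ and is $AK$-Lipschitz on $\{\bal\ge1/K\}$ for every $K\ge1$. Separating the places of $S$ in the definition of the height gives
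\begin{equation}\label{eq:Xi}
\HH_{\alpha,\beta}(P)=\Xi_0(t)\,|\Ba|^\beta\prod_i|x_i|^{\alpha_i}.
\end{equation}
The function $\Xi_0$ is built from ratios of norms and from the parities of $m_\fp(P,P_i)$ for $\fp\in S$. So $\Xi_0^{-s}$ is $O(1+|s|)$-admissible in vertical strips.

For an $A$-admissible $\Xi$ and a smooth $\omega$ supported in the unit ball of $\bR^4$, put
\[f(\Bu)=\sum_P\theta(P)\,\Xi(P)\,h(P)^{-1}\omega(\Bu-\Bu(P)).\]
This function is supported within distance $1$ of $\cC$.

\begin{lemma}\label{lem:decay}
We have $\cD f(\Bu)\ll A^C\|\omega\|_{C^9}\,e^{-cu_0}$.
\end{lemma}

\begin{proof}
Choose a box with $X\asymp e^{u_0}$ and $X_i\asymp e^{u_i}$. Fix a compactly supported Lipschitz function $\phi$ on $\{|z|=1\}$ with $\sum_{\epsilon\in\fo^\times}\phi(\epsilon z)=1$, and extend it by $\phi(\ul\tau z)=\phi(z)$. Then $\cD f(\Bu)$ is a sum over all reduced solutions, with the extra factor $\phi(x_1)\phi(y_1)\phi(y_2)\phi(y_3)$.

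Fix a Lipschitz function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and insert the factor $\chi(K\bal(\Ba))$. By Lemma \ref{lem:crude}, the error is $O(A\|\omega\|_{C^8}K^{-1/6}X^\ep)$.

What remains is $O(A\|\omega\|_{C^9}/B)$ times a sum $\Sigma$ with an $(AK)^C$-weight. The factors $\phi$, $\chi$ and $\Xi$ are invariant under the flows, and $\cD\omega$ integrates to zero along every line parallel to some $\rho_I$. So the weight has mean zero along every $I$. Apply Proposition \ref{prop:box}, and take $K$ to be a small power of $X$.
\end{proof}

To compensate for $\theta$, we must also sum over the three \emph{special families} on which some $-x_ix_j$ is a square. Take $\{i,j\}=\{1,2\}$. This family is covered twice by
\[\Ba=\big((b_1-b_2)^2,\,-(b_1+b_2)^2,\,4b_1b_2\big),\qquad[b_1:b_2]\in\bP^1(k)\setminus\{0,\infty,\pm1\},\]
with $b_1,b_2$ coprime. Write $b_i=r_is_i^2$ with $r_i$ square-free, so that $|x_3|=|r_1r_2|$. Define $f^\flat$ on $\bR^3$ in the same way as $f$, omitting $\theta$ and using the vector $(\log|\Ba|,\log|r_1|,\log|r_2|)$. This vector lies within bounded distance of the cone spanned by the four vectors $(2,e_1,e_2)$ with $e_i\in\{0,1\}$. Let $\cD^\flat$ be the product of the derivatives in these four directions.

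\begin{lemma}\label{lem:special}
The bound of Lemma \ref{lem:decay} also holds for $\cD^\flat f^\flat$.
\end{lemma}

\begin{proof}
Insert $\phi(r_1)\phi(s_1)\phi(s_2)\chi(K\bal(\Ba))$ as before. The variables $r_i,s_i$ now lie in boxes with sides $R_i,S_i$, where $R_iS_i^2=X^{1/2}$ and $R_1S_1R_2S_2\asymp h$. For each $i$, let $z_i$ be whichever of $r_i,s_i$ has the longer side. That side is at least $X^{1/6}$. Fix the other two variables.

One of our four directions moves only $z_1$ and $z_2$, and it scales $h$ and $dz_1\,dz_2$ by the same factor. So the weight has integral zero in $(z_1,z_2)$. Remove the square-free conditions by M\"obius inversion. The terms with $e^2\mid r_1r_2$ and $|e|>D$ contribute $\lesssim D^{-1}$ by a trivial count. Lemma \ref{lem:lat}(2) bounds the others by $\lesssim D^CX^{-c}$. Here we have omitted the factor $A^C\|\omega\|_{C^9}$. We conclude as before.
\end{proof}

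\subsection{Proof of Theorem \ref{thm:all}}

When every $z_I$ has positive real part, Lemma \ref{lem:crude} justifies the identity
\begin{equation}\label{eq:Psi}
\Psi(\Bz):=\int\cD f(\Bu)e^{-\Bz\cdot\Bu}d\Bu=\Big(\prod_Iz_I\Big)\Big(\int\omega(\Bu)e^{-\Bz\cdot\Bu}d\Bu\Big)\sum_P\frac{\theta\,\Xi}{h}\,e^{-\Bz\cdot\Bu(P)}.
\end{equation}
By Lemma \ref{lem:decay}, the integral defining $\Psi$ converges whenever every $\Re z_I>-c$.

Fix $\omega_0$ with $\int\omega_0=1$, and take
\[\Bz=s(\beta,\alpha_1,\alpha_2,\alpha_3)-\tfrac12(1,1,1,1),\qquad\Xi=\Xi_0^{-s},\qquad\omega(\Bu)=\omega_0(\Bu)e^{\Bz\cdot\Bu}.\]
By \eqref{eq:Xi}, the right side of \eqref{eq:Psi} becomes $\prod_Iz_I\cdot\sum_P\theta\,\HH_{\alpha,\beta}^{-s}$. As functions of $s$, the $z_I$ have real zeros, and the largest is $a$.

The special families are treated in the same way, using Lemma \ref{lem:special}. Their four linear factors also vanish only at real $s\le a$, since each of their directions maps into $\cC$. Thus $Z(s)=\sum_P\HH_{\alpha,\beta}(P)^{-s}$ continues meromorphically to a half-plane $\Re s>a-c$. It has no pole there except possibly at $a$, and it has polynomial growth in vertical strips.

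There is in fact a pole at $a$. Let $I$ attain the maximum in the definition of $a$. There are $\gg X^{(\#I+1)/2}$ points with $|\Ba|\le X$ such that $\pm a_i$ is a square for each $i\notin I$. For $I\ne\emptyset$, say $3\in I$, this follows by choosing coprime $a_1,a_2$ freely subject to that condition. For $I=\emptyset$ it follows by parametrizing $y_1^2+y_2^2=y_3^2$. These points have $\HH_{\alpha,\beta}\ll X^{\beta+\sum_{i\in I}\alpha_i}$, so the counting function is $\gg B^a$.

By a standard Tauberian theorem \cite[Th\'eor\`eme A.1]{CLT}, a Dirichlet series with non-negative coefficients and these analytic properties has counting function $\operatorname{Res}_{s=a}\big(Z(s)B^s/s\big)+O(B^{a-\delta})$. This proves Theorem \ref{thm:all}. \qed

\subsection{Proof of Theorem \ref{thm:const}}

We now take $\omega=\omega_0$. Triangulating $\cC$ shows that
\[\Psi_0(\Bz)=\prod_Iz_I\int_\cC e^{-\Bz\cdot\Bu}\,d\Bu\]
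is a quartic form. Let $\varrho_S=\varrho\prod_{\fp\in S}(1-1/\N\fp)$, and put
\[\mathfrak S=\prod_{\fp\notin S}\Big(1-\frac1{\N\fp}\Big)^4\Big(1+\frac4{\N\fp}\Big),\qquad
\fc(\Xi)=\frac{\varrho_S^4\,\mathfrak S}8\int_{k_S}\frac{\Xi(t)\,dt}{|t(1+t)|^{1/2}\,|(1,t,1+t)|^{1/2}}.\]

\begin{proposition}\label{prop:taylor}
The Taylor polynomial of degree $4$ of $\Psi$ at the origin is $\fc(\Xi)\Psi_0$. The analogous function $\Psi^\flat$ for a special family vanishes at the origin.
\end{proposition}

\begin{proof}
The functions $\Xi\,\chi(K\bal)$ are admissible uniformly in $K$. By Lemmas \ref{lem:decay} and \ref{lem:special} and dominated convergence, we may therefore assume that $\bal$ is bounded below on the support of $\Xi$. Then $f^\flat$ is bounded, by a trivial count. Its Laplace transform thus has a pole of order at most $3$ along a ray, so $\Psi^\flat(0)=0$.

Write $f(\Bu)=\sum\theta W_\Bu$, the sum being over reduced solutions and $W_\Bu$ including the factors $\phi$. Give $\cV$ the Leray measure $dx_1\,dx_2\,dy_1\,dy_2\,dy_3/|y_3|^2$. Divided by $h$, this measure equals
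\[\frac{dx_1}{|x_1|}\prod_i\frac{dy_i}{|y_i|}\cdot\frac{dt}{|t(1+t)|^{1/2}\,|(1,t,1+t)|^{1/2}}.\]
Counting ideals of $\fo$ shows that $\log|z|$ pushes $\phi(z)\,dz/|z|$ forward to $\varrho_S$ times Lebesgue measure. For fixed $t$, the map from $(\log|x_1|,\log|y_1|,\log|y_2|,\log|y_3|)$ to $\Bu$ has Jacobian $8$. Hence $\mathfrak S\int W_\Bu=\fc(\Xi)$ for every $\Bu$.

\smallskip
\emph{Four hyperplanes.} Let $\#I\ge2$, and let $\Bb=(b_1,b_2,b_3)$ be the variables fixed by $g^I_\tau$. For $\fp\notin S$, let $\sigma_\fp(\Bb)$ be the Leray measure of the reduced $\fo_\fp$-solutions above $\Bb$. If there are any, one of the free $x_i$ has a unit coefficient in \eqref{eq:main}, so the fibre is an affine plane. Thus $0\le\sigma_\fp\le1$, and $\sigma_\fp$ depends only on $\Bb$ modulo $\fp^2$. Moreover $1-\sigma_\fp$ is $O(\N\fp^{-2})$ if $\fp\nmid b_1b_2b_3$, and is $O(\N\fp^{-1})$ if $\fp^2\nmid b_1b_2b_3$.

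Only finitely many $\Bb$ contribute to $f(\Bu+\tau\rho_I)$ as $\tau\to\infty$, and $\theta=1$ for large $\tau$. In each fibre, a large prime removes a proportion $O(\N\fp^{-2})$ of the solutions. So an elementary sieve gives
\[f_I(\Bu):=\lim_{\tau\to\infty}f(\Bu+\tau\rho_I)=\sum_\Bb J_\Bu(\Bb)\prod_{\fp\notin S}\sigma_\fp(\Bb),\]
where $J_\Bu(\Bb)$ is the integral of $W_\Bu$ over the fibre. The same holds for the derivatives of $f$.

The functions $J_\Bu$ are mass-preserving dilates of one continuous function of compact support in $(k_S^\times)^3$, so $f_I$ is bounded. By the estimates above, the mean of $\prod\sigma_\fp$ over large boxes is the product of the local means. The local mean is $(1-1/\N\fp)^4$ times $(1-2/\N\fp)+3\cdot2/\N\fp$, the terms corresponding to $\fp\nmid a_1a_2a_3$ and to $\fp\mid a_i$. Hence $f_I(\Bu)\to\fc(\Xi)$ as all three $|b_i|$ tend to infinity.

Take real $\Bz$ with $z_I=0$ and $z_{I'}>0$ for $I'\ne I$. Integrating first along $\rho_I$ gives
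\[\Psi(\Bz)=\prod_{I'\ne I}z_{I'}\int_{\bR^4/\bR\rho_I}f_I(\Bu)e^{-\Bz\cdot\Bu}\,d\Bu .\]
The image of $\cC$ in this quotient is the octant $\log|b_i|\ge0$, and the same formula holds for $\Psi_0$ with its indicator function in place of $f_I$. Letting $\Bz\to0$ along rays, we find that $\Psi-\fc(\Xi)\Psi_0$ vanishes to order at least $5$ on the hyperplane $z_I=0$. There are four such hyperplanes. The Taylor polynomial of degree $4$ of $\Psi$ is therefore
\[\fc(\Xi)\Psi_0+\fc'\prod_{\#I\ge2}z_I\]
for some constant $\fc'$.

\smallskip
\emph{The central box.} It remains to show that $\fc'=0$. The function $f$ is the convolution of $\cD f$ with the push-forward of Lebesgue measure under $(\tau_I)\mapsto\sum\tau_I\rho_I$, where all $\tau_I\ge0$. This push-forward has a density homogeneous of degree $4$, and the moments of $\cD f$ of order less than $4$ vanish. Pair with a test function and expand to order $4$. We find that, as $\tau\to\infty$, the function $f(\tau\Bu)$ converges to the distribution with Laplace transform
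\[\fc(\Xi)\int_\cC e^{-\Bz\cdot\Bu}\,d\Bu+\fc'\prod_{\#I\le1}z_I^{-1}.\]
This distribution is $\fc(\Xi)\mathbf 1_\cC+\fc'\mathbf 1_{\cC'}$, where $\cC'=\{\Bu\in\cC:u_1+u_2+u_3\le u_0\}$.

By Proposition \ref{prop:centre}, the derivative of $f(\tau\Bu)$ in the direction $(1,1,1,1)$ tends to zero uniformly for $\Bu$ near $(3,1,1,1)$. That point is interior to $\cC$, and lies on a face of $\cC'$ transverse to $(1,1,1,1)$. So the limit has no jump across this face, and $\fc'=0$.
\end{proof}

For the anti-canonical height we have $\Bz=\frac12(s-1)(1,1,1,1)$, and then $\int_\cC e^{-\Bz\cdot\Bu}d\Bu=4(s-1)^{-4}$. Apply Proposition \ref{prop:taylor} to $\Xi=\Xi_0^{-s}$. The Taylor remainders are uniform for $s$ near $1$, so
\[Z(s)\sim4\,\fc(\Xi_0^{-1})\,(s-1)^{-4}\qquad(s\to1).\]
The polynomial $\cP$ therefore has degree $3$ and leading coefficient $\frac23\fc(\Xi_0^{-1})$.

Finally, in the original coordinates on $\bP^1$, each $a_i$ is a linear form that is primitive over $\fo$ and vanishes at $P_i$, and $(a_1,a_2)$ is a unimodular change of variables. The covolume of $\fo$ for $\prod_{v\in S}dt_v$ is $\Delta_k^{1/2}$. Hence the integral in $\fc(\Xi_0^{-1})$ equals
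\[\big(\Delta_kH(P_1)H(P_2)H(P_3)\big)^{-1/2}\prod_{v\in S}\tau_v .\]
This proves Theorem \ref{thm:const}, and completes the proof of Theorem \ref{MT}. \qed

\end{document}
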